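\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Ms}{\mathcal M^{\mathsf s}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Rs}{R^{\mathsf s}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
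\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Brill--Noether loci and Segre strata]{Intersection cohomology of Brill--Noether loci and Segre strata, and a higher rank Macdonald formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a subvariety of the Jacobian of a curve. Under an explicit bound on $\dim B$, we compute the intersection cohomology of the closure, in the moduli space of semistable bundles, of the locus of stable bundles containing a line bundle from $B$. The curve and the rank are arbitrary, and the rank and degree need not be coprime. This covers the first Brill--Noether loci and all proper Segre strata defined by line subbundles. We also determine, in every degree, all summands of the decomposition theorem for the higher rank Abel--Jacobi map.
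\end{abstract}
\maketitle

\section{Introduction}
Fix a smooth complex projective curve $C$ of genus $g\ge2$, with Jacobian $J=\Pic^0C$. The cohomology of the symmetric powers $C^{(d)}$ was computed by Macdonald \cite{Mac}. The decomposition theorem for the Abel--Jacobi map $C^{(d)}\to\Pic^dC$ expresses it through the cohomology of $J$ and the intersection cohomology of loci of special line bundles. The latter was studied for theta divisors by Bressler and Brylinski \cite{BB}, and for all Brill--Noether loci of a general curve by Felisetti and Fontanari \cite{FF}.

In higher rank, the Picard variety is replaced by the moduli space $\M_\ga$ of semistable bundles of class $\ga=(r,d)$. The symmetric power is replaced by the smooth projective variety $P_\ga$ of pairs $(E,s)$, where $E$ is semistable and the section $s$ lies in no proper subbundle of slope $d/r$ \cite{Th,HL}. The Abel--Jacobi map is the projection $\pi:P_\ga\to\M_\ga$. Mozgovoy and Reineke \cite{MR} described the direct image under $\pi$ for $d/r>2g-2$, where no bundle is special, and computed the intersection cohomology of $\M_\ga$ in this way (see also \cite{FST}).

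For smaller slopes the dimension of $H^0(E)$ jumps. The resulting Brill--Noether loci were studied in \cite{Su,La}, and their relation to pairs in \cite{RV,BGMN}. A second classical family of subvarieties of $\M_\ga$ is formed by the Segre strata \cite{LN,BL,RT}, defined by the existence of subbundles of large degree. Both families pass through the singularities of $\M_\ga$ and have further singularities of their own.

\medskip
In this paper we treat the two families together. For an irreducible closed subvariety $B\subseteq J$, let
\[W_{\ga,B}=\overline{\{E\text{ stable}\mid \Hom(A,E)\ne0\text{ for some }A\in B\}}\subseteq\M_\ga,\]
and consider the map
\[\pi_B:B\times P_\ga\to\M_\ga,\qquad (A,(E,s))\mapsto E\otimes A.\]
We write $\IC_X$ for the intersection complex of a variety $X$, viewed as a Hodge module of weight zero.

\begin{theorem}[See Theorems \ref{th:small} and \ref{th:rank2}]\label{main1}
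Let $r\ge2$ and $d>0$. Assume that $b=\dim B$ satisfies
\begin{equation}\label{hyp}
b\le r(g-1)-d,\qquad\text{and}\qquad b\le(r-1)(g-1-d/r)\ \text{ if $r\mid d$ and $B\ne J$}.
\end{equation}
\begin{enumerate}
\item If $(r,B)\ne(2,J)$, then $\pi_{B*}(\IC_B\boxtimes\IC_{P_\ga})\cong\IC_{W_{\ga,B}}$. In particular, there is an isomorphism of graded Hodge structures
\[\IH^*(W_{\ga,B},\bQ)\cong\IH^*(B,\bQ)\otimes H^*(P_\ga,\bQ).\]
\item If $(r,B)=(2,J)$, then $\pi_{J*}\IC_{J\times P_\ga}\cong\bigoplus_{0\le e<d/2}\IC_{Z_e}$. Here $Z_e\cong W_{(2,d-2e),J}$ is the closure of the locus of stable bundles with a line subsheaf of degree $e$.
\end{enumerate}
\end{theorem}

A subvariety of $\Pic^aC$ is reduced to this situation by a twist, which replaces $d$ by $d-ra$. Three cases are of particular interest.
\begin{enumerate}
\item If $B=\{\cO\}$, we obtain the first Brill--Noether locus, for all $0<d\le r(g-1)$.
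\item If $B=J$, we obtain the closure of the locus where the Segre invariant $s_1(E)=\min_{A\subset E}(\deg E-r\deg A)$ is at most $d$. Condition \eqref{hyp} becomes $d<(r-1)(g-1)$, which includes all proper strata. By duality, this covers all Segre strata in ranks $2$ and $3$.
\item If $B$ is a component of a classical Brill--Noether locus, we obtain a locus of bundles with several sections in one line subbundle. On a general curve, the factor $\IH^*(B,\bQ)$ is known from \cite{FF}.
\end{enumerate}

The factor $H^*(P_\ga,\bQ)$ is known from \cite{MR14}. Together with Theorem \ref{main1}, it gives explicit formulas for the Hodge--Deligne polynomials $\HD$ (see \S\ref{sec:HD}). For instance, for $1\le d\le g-2$, $m=\lfloor (d-1)/2\rfloor$ and $\bL=uv$, the rank two Segre strata satisfy
\begin{equation}\label{segre2}
\frac{\HD(\IH^*(W_{(2,d),J}))}{\HD(J)^2}
=\sum_{e=0}^{m-1}\HD(C^{(e)})\big(\bL^e+\bL^{d+g-2-2e}\big)
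+\HD(C^{(m)})\sum_{i=m}^{d+g-2-2m}\bL^i.
\end{equation}

For $r\ge2$, Theorem \ref{main1} determines $\pi_*\IC_{P_\ga}$ up to slope $g-1$. Our second result deals with the remaining slopes. Fix a rational number $\mu\ge g-1$. Let $\Lambda_+$ be the set of classes of slope $\mu$, and let $\Lambda=\Lambda_+\cup\{0\}$. The direct sum of bundles induces a symmetric tensor product $\odot$ on complexes over $\M=\bigsqcup_{\ga\in\Lambda}\M_\ga$. For $\alpha=(r,d)\in\Lambda_+$, put
\[\chi(\alpha)=d+r(1-g),\qquad
K_\alpha=\IC_{\M_\alpha}\otimes H^*(\bP^{\chi(\alpha)-1},\IC_{\bP^{\chi(\alpha)-1}}).\]
Let $S^m_\pm K_\alpha$ be the $m$-th symmetric power of $K_\alpha$ with respect to $\odot$ if $\chi(\alpha)$ is even, and the $m$-th exterior power if $\chi(\alpha)$ is odd.

For $\beta\in\Lambda_+$, let $V^k_\beta\subseteq\M_\beta$ be the closure of the locus of stable bundles with $h^1\ge k$. Put
\[\cV_\beta=\begin{cases}
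\bigoplus_{k\ge1}\IC_{V^k_\beta}&\text{if $\beta$ has rank one and $C$ is hyperelliptic},\\
\IC_{V^1_\beta}&\text{otherwise},
\end{cases}\]
and let $\cV_0=\bQ$ on the point $\M_0$. By convention, $\IC_\emptyset=0$.

\begin{theorem}[Macdonald formula, see Theorem \ref{th:mac}]\label{main2}
For every $\mu\ge g-1$ and $\ga\in\Lambda_+$, we have
\begin{equation}\label{mac}
\pi_*\IC_{P_\ga}\cong
\bigoplus_{\beta+\sum m_\alpha\alpha=\ga}
\cV_\beta\odot\bigodot_{\alpha\in\Lambda_+}S^{m_\alpha}_\pm K_\alpha,
\end{equation}
where the sum runs over $\beta\in\Lambda$ and functions $m:\Lambda_+\to\bN$.
\end{theorem}

For $r=1$, this is the classical decomposition. For $\mu>2g-2$, only $\beta=0$ contributes, and we recover the formula of \cite{MR}.

\medskip
The proof of Theorem \ref{main1} is an estimate for the fibre square of $\pi_B$. The framing functor $\Hom(A,-)$ is not exact in our range, so the description of the fibres by quiver representations in \cite{MR} is not available. We use instead that a framing which is nonzero on one simple quotient lifts through the rest of a Jordan--H\"older filtration with a predictable number of parameters. This reduces the estimate to the stable loci of smaller rank (Proposition \ref{pr:ss}). The count is a framed variant of the nullcone estimate of Meinhardt and Reineke \cite{MeR}. On the stable locus, we distinguish whether two framings span a subsheaf of rank one or two, as is customary in higher rank Brill--Noether theory (see \cite{ABH} and the references there). Theorem \ref{main2} then follows from Serre duality and the main result of \cite{MR}, by a wall-crossing argument modelled on the one in that paper.

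\subsection*{Disclaimer}
These results extend \cite{MR} and do not supersede it, since Theorem \ref{main2} uses its main theorem as an input. They also fall short of computing the intersection cohomology of all higher rank Brill--Noether loci. Apart from the Serre duals of the first loci, we say nothing about loci whose general member has sections spanning a subsheaf of rank at least two. Nor do we treat the Segre strata defined by subbundles of rank $2,\dots,r-2$.

\section{Small maps}

\subsection{Mixed Hodge modules}
We use the conventions of \cite[\S2]{MR}. A square root of the Tate twist is adjoined formally, and $\bL^{1/2}=\bQ(-1/2)[-1]$. For an irreducible variety $X$ of dimension $n$, the module $\IC_X$ is the intermediate extension of $\bL^{-n/2}\bQ_U$ from a smooth dense open subset $U$. It is self-dual and pure of weight zero, and
\[\IH^*(X,\bQ)=\bL^{n/2}H^*(X,\IC_X).\]

A pure complex of weight zero is the direct sum of its shifted cohomology modules, and the $i$-th of them is semisimple of weight $i$ \cite{Sa}. Such a complex is therefore determined, up to isomorphism, by its class in the Grothendieck group.

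\subsection{A criterion}
The following is a standard variant of the theorem on small resolutions \cite[\S6.2]{GM}. It allows a singular source.

\begin{lemma}\label{lm:small}
Let $f:X\to Y$ be a proper morphism, with $X$ irreducible of dimension $n$. Let $X=\bigsqcup_iX_i$ be a finite partition into smooth irreducible locally closed subsets on which the cohomology sheaves of $\IC_X$ are locally constant. Assume that, for every $i$, the complement of the diagonal in $X_i\times_YX_i$ has dimension less than $\dim X_i$. Then $f_*\IC_X\cong\IC_{f(X)}$.
\end{lemma}
\begin{proof}
Let $X_0$ be the dense part. It is mapped generically injectively, and the images of the other parts have dimension less than $n$. Hence $f$ is an isomorphism over a smooth dense open subset of $f(X)$. The complex $K=f_*\IC_X$ is self-dual, and its cohomology sheaves $\mathcal H^mK$ vanish for $m<-n$. By the characterization of the intersection complex in \cite{GM}, it remains to show that
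\[\dim\operatorname{supp}\mathcal H^mK<-m\qquad\text{for }m>-n.\]
The identification as Hodge modules then follows by restriction to the dense open subset.

Let $Y_{i,k}$ be the set of $y\in Y$ with $\dim(f^{-1}(y)\cap X_i)=k$. By assumption, $\dim Y_{i,k}\le\dim X_i-2k$, with strict inequality for $k>0$. The restriction of $\IC_X$ to $X_i$ lies in degrees at most $-\dim X_i-\eta_i$, where $\eta_0=0$ and $\eta_i=1$ for $i\ne0$. By proper base change, the stalk $(\mathcal H^mK)_y$ can be nonzero only if $y\in Y_{i,k}$ for some $i$ and $k$ with
\[m\le 2k-\dim X_i-\eta_i.\]
If $i\ne0$, this gives $\dim Y_{i,k}\le-m-1$. If $i=0$ and $m>-n$, it gives $k>0$, and so $\dim Y_{0,k}<n-2k\le-m$.
\end{proof}

\subsection{Semismall maps}\label{sec:semismall}
Let $f:X\to Y$ be projective, with $X$ smooth and irreducible of dimension $n$, and assume that $\dim X\times_YX=n$. We recall two facts from \cite{BM,dCM}.
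\begin{enumerate}
\item Call an irreducible closed subvariety $Z\subseteq Y$ relevant if the fibre over its general point has dimension $(n-\dim Z)/2$. Then $f_*\IC_X$ is the direct sum, over the relevant $Z$, of the intermediate extensions of the (Tate twisted) local systems of top cohomology of the fibres. These are permutation local systems, so $\IC_Z$ is a summand for every relevant $Z$.
\item The dimension of $\End(f_*\IC_X)$, computed for the underlying perverse sheaf, is the number of $n$-dimensional irreducible components of $X\times_YX$.
\end{enumerate}

\section{Moduli spaces of framed bundles}

\subsection{Stable pairs}
For classes $\ga=(r,d)$ and $\ga'=(r',d')$, the Euler form is
\[\chi(\ga,\ga')=(1-g)rr'+rd'-r'd,\]
and $\chi(\ga)=\chi((1,0),\ga)$. The form is symmetric on classes of equal slope. Let $\cA^\mu$ be the abelian category of semistable bundles of slope $\mu$. Its simple objects are the stable bundles, and the stable locus $\Ms_\ga\subseteq\M_\ga$ has dimension $1-\chi(\ga,\ga)$.

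The stack of extensions of a fixed sheaf $Q$ by a fixed sheaf $G$ is $[\Ext^1(Q,G)/\Hom(Q,G)]$. It has dimension $-\chi(Q,G)$.

\begin{lemma}\label{lm:inj}
Let $F$ be a fixed coherent sheaf. The stack of injections $F\to E$, with $E$ of class $\ga$, is either empty or smooth and irreducible of dimension $\chi(F,\ga)-\chi(\ga,\ga)$.
\end{lemma}
\begin{proof}
Let $\beta$ be the class of $E/F$. The stack of coherent sheaves of class $\beta$, if nonempty, is smooth and irreducible of dimension $-\chi(\beta,\beta)$. Our stack is a vector bundle stack over it, of relative dimension $-\chi(\beta,F)$. The sum of these two numbers is $-\chi(\beta,\ga)$.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $s:A\to F$ be an injection and let $G$ be a sheaf. The groupoid of extensions $0\to G\to E\to F\to0$, equipped with a lift of $s$ to $E$, is equivalent to the groupoid of extensions of $\coker s$ by $G$.
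\end{lemma}
\begin{proof}
In one direction, we take the quotient $E/A$. In the other, we pull an extension back along $F\to\coker s$. The pullback is canonically split over $A$.
\end{proof}

A pair $(E,s)$, with $E\in\cA^\mu$ and $s\in H^0(E)$, is called \emph{stable} if no proper subobject of $E$ in $\cA^\mu$ contains $s$. Stable pairs have no nontrivial automorphisms. Those of class $\ga$ have a fine projective moduli space $P_\ga$ \cite{Th,HL}, which is nonempty for $d>0$ \cite{BGMN}. We have $P_{(1,d)}=C^{(d)}$, and $P_0$ is a point. By Lemma \ref{lm:inj}, a nonempty $P_\ga$ is smooth and irreducible of dimension $\chi(\ga)-\chi(\ga,\ga)$.

For the rest of this section, let $d>0$. Let $B\subseteq J$ be an irreducible locally closed subset of dimension $b$. After tensoring with $A\in B$, we regard the points of $B\times P_\ga$ as maps $s:A\to E$ whose image lies in no proper subobject of $E$. The map $\pi_B$ sends such a point to the S-equivalence class of $E$. If $E$ is stable, the fibre over $E$ is the set of subsheaves of $E$ isomorphic to a member of $B$. We put
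\[n(\ga,B)=\dim(B\times P_\ga)=b+\chi(\ga)-\chi(\ga,\ga),\qquad
R_{\ga,B}=(B\times P_\ga)\times_{\M_\ga}(B\times P_\ga).\]
Let $\Rs_{\ga,B}$ be the part of $R_{\ga,B}$ over $\Ms_\ga$, and define the stable defect
\[\delta(\ga,B)=\dim\Rs_{\ga,B}-n(\ga,B).\]

\subsection{The stable locus}
Let $W^k_d\subseteq\Pic^dC$ be the locus of line bundles with $h^0>k$. We will use Martens' theorem \cite[Chapter IV, \S5]{ACGH}. It says that $\dim W^k_d\le d-2k$ for $0\le d\le g-1$, with strict inequality if $k>0$ and $C$ is not hyperelliptic.

\begin{proposition}\label{pr:st}
Write $n=n(\ga,B)$.
\begin{enumerate}
\item If $r\ge2$, the complement of the diagonal in $\Rs_{\ga,B}$ is a union of constructible subsets $R'$ and $R_e$, for $0<e<d/r$, such that
\[\dim R'\le n+\chi(\ga)+b-1,\qquad \dim R_e\le n+(2-r)e.\]
The second inequality is strict if $B$ is not dense in $J$.
\item If $r\ge2$ or $B=J$, then $\delta(\ga,B)\le\max\{0,\chi(\ga)+b-1\}$.
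\item If $r=1$ and $d\le g-1$, then $\delta(\ga,B)\le b$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A point off the diagonal consists of a stable bundle $E$ and two distinct subsheaves $A,A'\subset E$ from $B$. Let $R'$ be the locus where $A\oplus A'\to E$ is injective. For fixed isomorphism classes of $A$ and $A'$, Lemma \ref{lm:inj} shows that such injections depend on $2\chi(\ga)-\chi(\ga,\ga)$ parameters. Those which define a given point of $R'$ form a copy of $(\bC^*)^2/\Aut E\cong\bC^*$. Therefore
\[\dim R'\le2b+2\chi(\ga)-\chi(\ga,\ga)-1=n+\chi(\ga)+b-1.\]

At the remaining points, $A$ and $A'$ have the same saturation $L$. Thus $A=L(-D)$ and $A'=L(-D')$ for distinct effective divisors $D,D'$ of some degree $e$ with $0<e<d/r$. Let $R_e$ be the corresponding locus, and let
\[T_e=\{(A,D,D')\in B\times C^{(e)}\times C^{(e)}\mid A(D-D')\in B\}.\]
For fixed $L=A(D)$, the injections $L\to E$ depend on $\chi(\ga)-re-\chi(\ga,\ga)$ parameters. Hence
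\[\dim R_e\le\dim T_e+n-b-re\le n+(2-r)e.\]
If equality holds, then $T_e$ is dense in $B\times C^{(e)}\times C^{(e)}$. In that case the closure of $B$ is stable under translation by all $\cO(x-y)$, for $x,y\in C$, and so it equals $J$.

(2) For $r\ge2$, this follows from (1). For $r=1$, we have $n=b+d$, and $\Rs_{\ga,B}$ is the set of $(A,D,A',D')$ with $A(D)\cong A'(D')$. Its dimension is at most $b+2d$. Thus $\delta(\ga,B)\le d$, and $d=\chi(\ga)+b-1$ when $B=J$.

(3) Fix $A$ and $A'$. By Martens' theorem, the pairs $(D,D')$ as above with $\dim|D|=k$ and $\dim|D'|=k'$ form a set of dimension at most
\[\min\{d-2k,\,d-2k'\}+k+k'\le d.\]
Therefore $\dim\Rs_{\ga,B}\le2b+d=n+b$.
\end{proof}

\subsection{The strictly semistable locus}
The next estimate needs no assumption on $\chi(\ga)$ and no transversality.

\begin{proposition}\label{pr:ss}
We have
\[\dim(R_{\ga,B}\setminus\Rs_{\ga,B})\le n(\ga,B)-1+\max_\eps\big(\delta(\eps,B)+\chi(\ga-\eps)\big),\]
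where $\eps$ runs over the classes of slope $d/r$ and rank between $1$ and $r-1$.
\end{proposition}
\begin{proof}
Let $y=E_1\oplus\dots\oplus E_N$, where $N\ge2$ and the $E_i$ are stable of classes $\eps_i$. The $E_i$ need not be distinct. Consider the stack $\mathfrak F$ of diagrams
\[A\xrightarrow{\,s\,}F_N\twoheadrightarrow F_{N-1}\twoheadrightarrow\dots\twoheadrightarrow F_1\]
in which $A\in B$, $F_1\cong E_1$, $\ker(F_i\to F_{i-1})\cong E_i$, and the composite $A\to F_1$ is nonzero. Here $A$ is a fibre of a fixed Poincar\'e bundle, and isomorphisms of diagrams are the identity on $A$.

We construct such a diagram from right to left. The maps $A\to F_1$ depend on $k=\dim\pi_B^{-1}(E_1)$ parameters. Every map $A\to F_{i-1}$ is nonzero, hence injective. By Lemma \ref{lm:lift}, the choice of $F_i$ and of the lift then contributes
\[-\chi(F_{i-1}/A,E_i)-\dim\Aut E_i=\chi(\eps_i)-1-\sum_{j<i}\chi(\eps_j,\eps_i)\]
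to the dimension. Using the symmetry of the Euler form, we obtain
\begin{equation}\label{fib}
2\dim\mathfrak F=2k+2\chi(\ga-\eps_1)-2(N-1)-\chi(\ga,\ga)+\sum_{i=1}^N\chi(\eps_i,\eps_i).
\end{equation}

Let $s:A\to E$ be a point of $\pi_B^{-1}(y)$. By stability, $s$ has nonzero image in every simple quotient of $E$. Any Jordan--H\"older filtration of $E$ therefore gives a point of $\mathfrak F$, for some ordering of the $E_i$. The open substack of $\mathfrak F$ where the framed bundle $F_N$ is stable has trivial stabilizers. These open substacks, for the finitely many orderings, surject onto $\pi_B^{-1}(y)$. Hence $\dim\pi_B^{-1}(y)\le\dim\mathfrak F$ for at least one ordering.

Now fix the sequence $(\eps_1,\dots,\eps_N)$ and the number $k$; there are finitely many choices. By the definition of the stable defect, the bundles $E_1$ with $\dim\pi_B^{-1}(E_1)=k$ form a set of dimension at most $n(\eps_1,B)+\delta(\eps_1,B)-2k$. The corresponding points $y$ thus form a set of dimension at most
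\[b+\chi(\eps_1)-\chi(\eps_1,\eps_1)+\delta(\eps_1,B)-2k+\sum_{i=2}^N\big(1-\chi(\eps_i,\eps_i)\big).\]
The sum of this number and \eqref{fib} is
\[n(\ga,B)+\delta(\eps_1,B)+\chi(\ga-\eps_1)-(N-1).\]
As $N\ge2$, the claim follows.
\end{proof}

\subsection{Smallness}
\begin{lemma}\label{lm:bound}
Let $r\ge2$ and let $B$ satisfy \eqref{hyp}. Then $\dim(R_{\ga,B}\setminus\Rs_{\ga,B})<n(\ga,B)$. If $B$ is closed, the image of $\pi_B$ is $W_{\ga,B}$.
\end{lemma}
\begin{proof}
The first inequality in \eqref{hyp} says that $\chi(\ga)+b\le0$. In particular, $\chi\le0$ on all classes of slope $d/r$. By Proposition \ref{pr:ss}, it is enough to check that $\delta(\eps,B)+\chi(\ga-\eps)\le0$ for every $\eps$. If $\eps$ has rank at least two, or if $B=J$, Proposition \ref{pr:st}(2) gives
\[\delta(\eps,B)+\chi(\ga-\eps)\le\max\{\chi(\ga-\eps),\,\chi(\ga)+b-1\}\le0.\]
Otherwise $r\mid d$ and $B\ne J$, and Proposition \ref{pr:st}(3) gives
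\[\delta(\eps,B)\le b\le(r-1)(g-1-d/r)=-\chi(\ga-\eps).\]
Applying the dimension bound to the diagonal, we see that $\pi_B^{-1}(\Ms_\ga)$ is dense in $B\times P_\ga$. If $B$ is closed, then $\pi_B$ is proper, and the last statement follows.
\end{proof}

\begin{theorem}\label{th:small}
Let $r\ge2$, let $B$ be closed and satisfy \eqref{hyp}, and assume that $(r,B)\ne(2,J)$. Then $\pi_{B*}(\IC_B\boxtimes\IC_{P_\ga})\cong\IC_{W_{\ga,B}}$.
\end{theorem}
\begin{proof}
Choose a finite partition $B=\bigsqcup_iB_i$ into smooth irreducible locally closed subsets adapted to $\IC_B$. If $B=J$, we take the trivial partition. Every $B_i$ satisfies \eqref{hyp}, and no $B_i$ is dense in $J$ when $r=2$. By Proposition \ref{pr:st}(1) and Lemma \ref{lm:bound}, the complement of the diagonal in $R_{\ga,B_i}$ has dimension less than $n(\ga,B_i)$. We now apply Lemma \ref{lm:small} to the partition of $B\times P_\ga$ into the subsets $B_i\times P_\ga$.
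\end{proof}

\begin{theorem}\label{th:rank2}
Let $\ga=(2,d)$ with $1\le d\le g-2$. Then $\pi_{J*}\IC_{J\times P_\ga}\cong\bigoplus_{0\le e<d/2}\IC_{Z_e}$.
\end{theorem}
\begin{proof}
Let $n=n(\ga,J)$. By Proposition \ref{pr:st}(1) and Lemma \ref{lm:bound}, the variety $R_{\ga,J}$ has dimension $n$. Outside the diagonal and the sets $R_e$, it has smaller dimension. The set $R_e$ is parametrized by a line subbundle $L\subset E$ of degree $e$ and two divisors. It is therefore the image of an open subset of
\[\Pic^eC\times P_{(2,d-2e)}\times C^{(e)}\times C^{(e)},\]
which is irreducible. By \S\ref{sec:semismall}(2), the dimension of $\End(\pi_{J*}\IC_{J\times P_\ga})$ is at most the number of integers $e$ with $0\le e<d/2$.

The same estimates apply to the class $(2,d-2e)$ and show that the corresponding map $\pi_J$ is generically finite. Hence $Z_e\cong W_{(2,d-2e),J}$ is irreducible of dimension $n-2e$. The fibre of our map over a general point of $Z_e$ contains $C^{(e)}$, so $Z_e$ is relevant. By \S\ref{sec:semismall}(1), the pairwise distinct simple modules $\IC_{Z_e}$ are all summands. The bound on the endomorphism algebra leaves room for no other summand.
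\end{proof}

\section{Wall-crossing}

\subsection{DT invariants}
Fix a slope $\mu$, and let $\Lambda$ and $\M$ be as in the introduction. The direct sum map $\oplus:\M\times\M\to\M$ is finite, and $K\odot K'=\oplus_*(K\boxtimes K')$. We work in the completed $\lambda$-ring of \cite[\S3]{MR}. It is the product over $\ga\in\Lambda$ of the Grothendieck groups of mixed Hodge modules on $\M_\ga$, with $\bL^{\pm1/2}$ and $(1-\bL^n)^{-1}$, $n\ge1$, adjoined. The operations $\sigma^m$ are given by symmetric powers for $\odot$. The class $-\bL^{1/2}$ is a line element, and $\Exp=\sum_{m\ge0}\sigma^m$.

A finite type stack $\fY$ over $\M_\ga$ with affine stabilizers has a class $[\fY]$ in this ring. If $f:\fY\to\M_\ga$ is a variety, this class is $[f_!\bQ]$. Let $\MM_\ga$ be the stack of semistable bundles of class $\ga$. The main theorem of \cite{MR} identifies the Donaldson--Thomas classes with intersection complexes. For $g\ge2$, it reads as follows.

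\begin{theorem}[Mozgovoy--Reineke]\label{th:MR}
The series $\mathsf S=\sum_{\ga\in\Lambda}\bL^{\chi(\ga,\ga)/2}[\MM_\ga]$ satisfies
\[\mathsf S=\Exp\bigg(\frac{\sum_{\alpha\in\Lambda_+}[\IC_{\M_\alpha}]}{\bL^{1/2}-\bL^{-1/2}}\bigg).\]
\end{theorem}

\subsection{The Macdonald formula}
Let $P^\vee_\ga$ be the moduli space of pairs $(E,t)$, where $E\in\cA^\mu$ has class $\ga$ and $t:E\to\omega_C$ is nonzero on every nonzero subobject of $E$. The duality $E\mapsto E^\vee\otimes\omega_C$ identifies $P^\vee_\ga$ with $P_{\ga^\vee}$, where $\ga^\vee=(r,r(2g-2)-d)$. A nonempty $P^\vee_\ga$ therefore has dimension $-\chi(\ga)-\chi(\ga,\ga)$. Let $\pi^\vee:P^\vee_\ga\to\M_\ga$ be the projection.

\begin{lemma}\label{lm:dual}
If $\mu\ge g-1$, then $\pi^\vee_*\IC_{P^\vee_\beta}\cong\cV_\beta$ for all $\beta\in\Lambda$.
\end{lemma}
\begin{proof}
Let $\beta\ne0$ and write $\beta^\vee=(r,e)$, so that $e\le r(g-1)$. A semistable bundle of negative degree has no nonzero sections. In degree zero, a nonzero section generates a subobject $\cO$. Hence both sides vanish if $e<0$, or if $e=0$ and $r\ge2$. If $e>0$ and $r\ge2$, we apply Theorem \ref{th:small} with $B=\{\cO\}$.

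If $r=1$ and $e\ge0$, the map is $C^{(e)}\to\Pic^eC$. By Martens' theorem, it is small when $C$ is not hyperelliptic. When $C$ is hyperelliptic, the locus $W^k_e=k\,g^1_2+W^0_{e-2k}$ is irreducible of dimension $e-2k$ for $0\le2k\le e$, and the general fibre over it is $\bP^k$. The claim then follows from \S\ref{sec:semismall}(1).
\end{proof}

\begin{theorem}\label{th:mac}
For $\mu\ge g-1$, we have
\begin{equation}\label{mac2}
\sum_{\ga\in\Lambda}(-1)^{\chi(\ga)}[\pi_*\IC_{P_\ga}]
=\bigg(\sum_{\beta\in\Lambda}(-1)^{\chi(\beta)}[\cV_\beta]\bigg)
\Exp\bigg(\sum_{\alpha\in\Lambda_+}(-1)^{\chi(\alpha)}[K_\alpha]\bigg),
\end{equation}
and the isomorphism \eqref{mac} holds.
\end{theorem}
\begin{proof}
Let $\MM^0_\ga$ be the stack of all pairs $(E,s)$ with $E\in\MM_\ga$ and $s\in H^0(E)$. Let $\MM^1_\ga$ be the stack of all pairs $(E,t)$ with $t\in\Hom(E,\omega_C)=H^1(E)^*$. Put
\[\mathsf S^i=\sum_\ga\bL^{\chi(\ga,\ga)/2}[\MM^i_\ga],\qquad
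\mathsf P=\sum_\ga\bL^{\chi(\ga,\ga)/2}[P_\ga],\qquad
\mathsf P^\vee=\sum_\ga\bL^{\chi(\ga,\ga)/2}[P^\vee_\ga].\]

A section $s$ generates a unique subobject $E'\subseteq E$ in $\cA^\mu$. The pair $(E',s)$ is stable, and $E''=E/E'$ is an arbitrary object of $\cA^\mu$. The extensions of $E''$ by $E'$ contribute the factor $\bL^{-\chi(E'',E')}$. As the Euler form is symmetric on $\Lambda$, we obtain $\mathsf S^0=\mathsf P\,\mathsf S$. In the same way, using the largest subobject killed by $t$, we obtain $\mathsf S^1=\mathsf P^\vee\mathsf S$.

For an integer power $z$ of $-\bL^{1/2}$, let $\tau_z$ be the automorphism of our $\lambda$-ring which multiplies the component of degree $\ga$ by $z^{\chi(\ga)}$. Over the stratum of $\MM_\ga$ where $h^0(E)=k$, the stacks $\MM^0_\ga$ and $\MM^1_\ga$ are vector bundles of ranks $k$ and $k-\chi(\ga)$. Hence $\mathsf S^0=\tau_\bL\mathsf S^1$. By Theorem \ref{th:MR},
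\begin{equation}\label{wc}
\mathsf P=\tau_\bL\mathsf P^\vee\cdot\frac{\tau_\bL\mathsf S}{\mathsf S}
=\tau_\bL\mathsf P^\vee\cdot
\Exp\bigg(\sum_{\alpha\in\Lambda_+}\frac{\bL^{\chi(\alpha)}-1}{\bL^{1/2}-\bL^{-1/2}}\,[\IC_{\M_\alpha}]\bigg).
\end{equation}
The summand inside $\Exp$ equals $\bL^{\chi(\alpha)/2}[K_\alpha]$. The dimension formulas and Lemma \ref{lm:dual} give
\[\mathsf P=\sum_\ga\bL^{\chi(\ga)/2}[\pi_*\IC_{P_\ga}],\qquad
\tau_\bL\mathsf P^\vee=\sum_\beta\bL^{\chi(\beta)/2}[\cV_\beta].\]
Applying $\tau_{-\bL^{-1/2}}$ to \eqref{wc}, we obtain \eqref{mac2}.

Finally, we compare the components of degree $\ga$ in \eqref{mac2}. Since $\sigma^m(-x)=(-1)^m\lambda^m(x)$, all signs cancel, and the two sides of \eqref{mac} have the same class. This remains true before inverting the elements $1-\bL^n$, because the Grothendieck group is free over $\mathbb Z[\bL^{\pm1/2}]$. Both sides are pure of weight zero, as $\pi$ is projective and $\oplus$ is finite. They are therefore isomorphic.
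\end{proof}

\begin{example}
Let $g=2$, $\alpha=(1,2)$ and $\ga=2\alpha$. Then $\cV_\ga=0$, and $\cV_\alpha$ is the skyscraper at $\omega_C$. The formula becomes
\[\pi_*\IC_{P_\ga}\cong K_\ga\oplus{\textstyle\bigwedge^2}K_\alpha\oplus(\cV_\alpha\odot K_\alpha).\]
Let us restrict to a fixed determinant. The moduli space of bundles becomes $\bP^3$, and the moduli space of pairs becomes the blow-up of $\bP^4$ along $C$ \cite{Th}. The three summands contribute the cohomology of $\bP^3\times\bP^1$, the odd cohomology of $J$, and one class in the middle degree. This agrees with the Poincar\'e polynomial of the blow-up:
\[1+2t^2+4t^3+3t^4+4t^5+2t^6+t^8=(1+2t^2+2t^4+2t^6+t^8)+(4t^3+4t^5)+t^4.\]
\end{example}

\subsection{Hodge--Deligne polynomials}\label{sec:HD}
We write $\HD$ for the Hodge--Deligne polynomial of a variety, a stack or a graded Hodge structure, and we put $\bL=uv$ and $\bL^{1/2}=-(uv)^{1/2}$. Consider formal series in the symbols $x^\alpha$, for $\alpha\in\bN^2$, with the product
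\[x^{(r,d)}x^{(r',d')}=\bL^{rd'-r'd}x^{(r+r',d+d')}.\]
For a stack $\fY=\bigsqcup_\alpha\fY_\alpha$, put
\[\langle\fY\rangle=\sum_\alpha\bL^{\chi(\alpha,\alpha)/2}\HD(\fY_\alpha)x^\alpha.\]
With this normalization, forming extensions corresponds to multiplying series, with the subobject on the left.

Let $\mathsf Q_\nu$ be the series of the stack of semistable bundles of slope $\nu$, including the zero bundle. Its coefficients are given by the closed formula of Zagier \cite{Za} (see also \cite[\S5]{MR}). For $\mu>0$, put
\[\mathsf U=\prod_{\nu>\mu}\mathsf Q_\nu,\qquad
\mathsf F=\bL^{(1-g)/2}\sum_{e\ge0}\HD(C^{(e)})\,x^{(1,e)},\]
where the slopes in the product decrease from left to right. Let $\mathsf U'$ be obtained from $\mathsf U$ by the substitution $x^\alpha\mapsto\bL^{\chi(\alpha)}x^\alpha$. The next formula is due to Mozgovoy and Reineke \cite{MR14}. We include a short proof in our normalization.

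\begin{proposition}\label{pr:pairs}
For $\ga=(r,d)$ of slope $\mu>0$, we have
\[\HD(P_\ga)=\bL^{(g-1)r^2/2}\operatorname{coeff}_{x^\ga}\big(\mathsf U'^{-1}\,\mathsf F\,\mathsf U\big).\]
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the class of sheaves with no nonzero torsion-free quotient of slope at most $\mu$. It is closed under quotients and extensions, and $\mathsf U$ counts the vector bundles in $\mathcal T$. Let $\fY$ be the stack of pairs $(E,s)$, where $E$ is a vector bundle, $s$ is a nonzero section and $\coker s\in\mathcal T$. Filtering $E$ by the saturation of $s$, we obtain $\langle\fY\rangle=\mathsf F\,\mathsf U$.

Let $T\subseteq E$ be the part of the Harder--Narasimhan filtration with slopes greater than $\mu$. If $s\in H^0(T)$, then $E/T$ is a quotient of $\coker s$, and so $E=T$. These pairs contribute a series $\mathsf R$ supported in slopes greater than $\mu$.

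Otherwise, the induced pair $(E/T,\bar s)$ lies in the substack $\fY'\subseteq\fY$ where all Harder--Narasimhan slopes are at most $\mu$. Conversely, every extension of a pair from $\fY'$ by a bundle $T\in\mathcal T$, with a lift of the section, lies in $\fY$. By Lemma \ref{lm:lift}, the lifts multiply the usual count of extensions by $\bL^{\chi(T)}$. Therefore
\[\mathsf F\,\mathsf U=\mathsf U'\langle\fY'\rangle+\mathsf R.\]
The series $\mathsf U'^{-1}\mathsf R$ has no terms of slope $\mu$. For $\ga$ of slope $\mu$, we have $\fY'_\ga=P_\ga$.
\end{proof}

Under the assumptions of Theorem \ref{main1}(1), we conclude that
\[\HD(\IH^*(W_{\ga,B}))=\HD(\IH^*(B))\cdot\bL^{(g-1)r^2/2}\operatorname{coeff}_{x^\ga}\big(\mathsf U'^{-1}\,\mathsf F\,\mathsf U\big).\]

\begin{example}
In rank two, Proposition \ref{pr:pairs} gives the formula of Thaddeus \cite{Th}:
\[\HD(P_{(2,d)})=\HD(J)\sum_{0\le e<d/2}\HD(C^{(e)})\,\frac{\bL^{d+g-1-2e}-\bL^e}{\bL-1}.\]
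For $0<d\le2g-2$, this is the Hodge--Deligne polynomial of the intersection cohomology of the first Brill--Noether locus. For $1\le d\le g-2$, Theorem \ref{th:rank2} gives
\[\HD(J)\HD(P_{(2,d)})=\sum_{0\le e<d/2}\bL^e\HD(\IH^*(W_{(2,d-2e),J})).\]
Subtracting $\bL$ times the same identity for $d-2$, we obtain
\[\HD(\IH^*(W_{(2,d),J}))=\HD(J)\big(\HD(P_{(2,d)})-\bL\,\HD(P_{(2,d-2)})\big),\]
where $P_{(2,d-2)}=\emptyset$ for $d\le2$. This proves \eqref{segre2}.
\end{example}

\end{document}
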